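\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Agr}{\operatorname{Agr}}
\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Rec}{\mathsf{Rec}}

\title{Robust Secret Sharing with Order-Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{robust secret sharing scheme} splits an $m$-bit secret among $n$ parties so that any $t$ of them learn nothing, and so that the secret is recovered with probability $1-2^{-\kappa}$ even if $t$ parties submit false shares. We consider the extremal case $n=2t+1$. The shortest shares known to us for large $n$, due to Manurangsi, Srinivasan and Vasudevan (CRYPTO'20), have $m+O(\kappa\log n\,(\log n+\log m))$ bits. Bishop, Pastro, Rajaraman and Wichs (EUROCRYPT'16) asked whether $m+O(\kappa)$ bits, or even $m+\kappa$ bits, are enough.

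We give a scheme with shares of $m+2\log m+O(\kappa+\log n)$ bits. It is perfectly private, runs in polynomial time, and withstands an adaptive rushing adversary with two rounds of reconstruction. We also prove that shares need $m+2\kappa-O(1)$ bits. Hence the optimal overhead is $\Theta(\kappa)$ whenever $\kappa=\Omega(\log(nm))$, and overhead $\kappa$ is impossible for large $\kappa$.

The construction adapts the expander linking that Gilbert, Li, Porat and Strauss devised for sparse recovery. The blocks of a list-decodable codeword sit on the vertices of an expander, and each vertex has a record of short hashes of its neighbours. We hand these records to the parties in a secret random order, and we use a constant number of bits per link. The reconstructor either finishes by list decoding, or finds most of the intact shares through bipartite matching and then corrects that set by voting along the links.
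\end{abstract}

\section{Introduction}

Secret sharing~\cite{Sha79,Bla79} protects data that is spread over machines of which some may be compromised. A compromised machine can lie as well as leak, so one wants reconstruction to succeed in the presence of false shares. This requirement is called \emph{robustness}. It arises in distributed storage, in secure message transmission and in multiparty computation.

Let $n$ be the number of parties, $t$ the number that may be corrupted, $m$ the length of the secret and $2^{-\kappa}$ the allowed failure probability. If $t<n/3$, Shamir's scheme is already robust~\cite{MS81}. If $t\ge n/2$, no scheme is. We study $n=2t+1$, the largest corruption threshold for which the problem has a solution. A share must have at least $m$ bits, and the number of further bits is the \emph{overhead}. Logarithms are to base $2$.

\begin{definition}[robust secret sharing]\label{def:rss}
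Let $t\ge1$ and $n=2t+1$. A \emph{$(t,m,\kappa)$-robust scheme} is a pair of algorithms $\Share$ and $\Rec$. The randomized algorithm $\Share$ maps $s\in\{0,1\}^m$ to $n$ shares $(w_i,\rho_i)$. We require the following.
\begin{enumerate}
\item[(a)] The distribution of any $t$ shares does not depend on $s$, and any $t+1$ shares determine $s$.
\item[(b)] For every $s$ and every computationally unbounded adversary, $\Rec$ outputs $s$ with probability at least $1-2^{-\kappa}$ in this game.

\emph{Round 1.} The adversary is given $s$ and every $w_i$. It corrupts parties one at a time, learning $\rho_i$ for each. It then replaces the strings $w_i$ of the corrupted parties as it likes.

\emph{Round 2.} The adversary is given every $\rho_i$. It may corrupt more parties, up to $t$ in total. It then replaces the strings $\rho_i$ of the corrupted parties as it likes.

The input of $\Rec$ is the resulting list of $n$ pairs $(w_i',\rho_i')$.
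\end{enumerate}
\end{definition}

This adversary is \emph{rushing}, because in each round it speaks after it has seen the honest messages. A non-rushing adversary sees only the shares of the corrupted parties, so it is a special case.

The difficulty at $n=2t+1$ is that there is no slack. The honest parties hold exactly as many shares as are needed, so discarding one of them can be fatal. The corrupted parties can also imitate a consistent sharing of another secret, and they are outnumbered by a single vote.

\begin{table}[t]
\centering\small
\caption{Robust secret sharing with $n=2t+1$. Here $\polylog$ stands for a polynomial in $\log(nm\kappa)$, and $\epsilon>0$ is any constant.}\label{tab:prior}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Overhead & Reconstruction time & Rushing\\
\hline
\cite{RB89} & $\kappa n\cdot\polylog$ & polynomial & yes\\
\cite{CDF01,CDFPW08} & $O(\kappa+n+\log m)$ & exponential & no\\
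\cite{CFOR12} & $O(\kappa+n\log(nm))$ & polynomial & yes\\
\cite{BPRW16} & $\kappa\cdot\polylog$ & polynomial & no\\
\cite{FY19} & $\kappa n^{\epsilon}\cdot\polylog$ & polynomial & yes\\
\cite{FY20} & $\kappa\cdot\polylog$ & polynomial & yes\\
\cite{MSV20} & $O(\kappa\log n\log(nm))$ & polynomial & yes\\
\hline\hline
Theorem~\ref{thm:main} & $O(\kappa+\log n)+2\log m$ & polynomial & yes\\
\hline\hline
Lower bound (Theorem~\ref{thm:lower}) & $2\kappa-13$ & any & either\\
\hline
\end{tabular}
\end{table}

\paragraph{Related work.} Table~\ref{tab:prior} lists the earlier bounds known to us. Rabin and Ben-Or~\cite{RB89} let every party authenticate the share of every other party. Cevallos, Fehr, Ostrovsky and Rabani~\cite{CFOR12} showed that much shorter tags suffice, though the overhead stays at least linear in $n$. Bishop, Pastro, Rajaraman and Wichs~\cite{BPRW16} removed the linear term by letting each party check a small secret random set of others. Fehr and Yuan~\cite{FY19,FY20} and Manurangsi, Srinivasan and Vasudevan~\cite{MSV20} extended this approach to rushing adversaries. For $t\le(1/2-\epsilon)n$ there is slack, which has been exploited through list decoding~\cite{CDDFS15,Che19} and through authentication along a public expander~\cite{HO18}.

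The lower bound usually quoted for the overhead is $\kappa$; see~\cite{CDV93}. Each earlier scheme in the table either adds a term linear in $n$ or multiplies $\kappa$ by a growing factor. Bishop et al.\ asked whether overhead $O(\kappa)$, or even $\kappa$, is attainable, or whether logarithmic factors are inherent.

\paragraph{Our results.} We show that no growing factor is needed.

\begin{theorem}[Main Theorem]\label{thm:main}
For all integers $t,m,\kappa\ge1$ and $n=2t+1$, there is a $(t,m,\kappa)$-robust scheme whose shares have
\[
m+2\log m+O(\kappa+\log n)
\]
bits. Sharing and reconstruction run in time $\poly(n,m,\kappa)$, and reconstruction is deterministic.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $m\ge3$. If the share of some party in a $(t,m,\kappa)$-robust scheme takes at most $2^L$ values, then $L\ge m+2\kappa-13$. This holds even if robustness is required only against non-adaptive, non-rushing adversaries.
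\end{theorem}

The two bounds determine the overhead up to a constant factor when the failure probability is polynomially small in $nm$ or smaller. We do not determine the leading constant, and we do not know whether the additive logarithms are needed when $\kappa=o(\log(nm))$.

\paragraph{Overview of Techniques.} We start from the encoding that Gilbert, Li, Porat and Strauss~\cite{GLPS17} use to identify heavy hitters. They encode a message with a list-decodable code, place its blocks on the vertices of an expander, and attach to each vertex short hash values that identify the neighbouring blocks. These links tell the decoder which blocks belong together. Expansion limits the harm done by wrong links, and the outer code repairs what is left. Since the graph is fixed, a link does not have to name the vertex it points to.

This economy is what we need. In the schemes with secret random neighbours, naming one neighbour already costs $\log n$ bits. A fixed graph cannot be used directly, however. The adversary would corrupt all the neighbours of an honest party and leave nobody to vouch for it.

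We therefore keep the graph public and \emph{hide who holds each record of links}. The record of vertex $v$ goes to party $\pi^{-1}(v)$, for a random permutation $\pi$. This costs $\log n$ bits per party. Whichever parties the adversary corrupts in Round~1, it obtains a random set of records, so every block keeps many links that the adversary has not seen. A cheater may later claim to hold any record, but it can spoil only one vertex by doing so. Expansion then shows that the cheaters mislead us about few blocks.

\paragraph{Encoding and Decoding details.} The outer code is a folded Reed--Solomon code. Every block is the target of $\Theta(\kappa+\log n)$ links, each with a tag of constant length. Every party also holds an \emph{audit}, which consists of similar tags for the blocks on a secret walk in the expander.

Suppose that $t+1+p$ first-round messages arrive intact. If $p$ exceeds a small constant fraction of $n$, we list decode and let the audits choose from the list. Otherwise we form the graph of failed audit checks. The honest parties are an independent set with more than half of its vertices. Repeatedly removing an independent set that is larger than its neighbourhood then gives a good approximation to the set of intact messages. Voting along the links reduces the number of mistakes in this set to at most $p$, which is exactly what unique decoding tolerates.

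Several ingredients are borrowed. Revealing keys after the data they check is as in~\cite{CFOR12}, and masking tags with private pads is as in~\cite{BPRW16}. The use of folded Reed--Solomon codes when $p$ is large is from~\cite{FY19}. The removal step is the crown reduction for vertex cover~\cite{NT75,CFJ04}. The analysis of the voting follows the pattern of expander decoding~\cite{SS96}.

\paragraph{Our contributions.}
\begin{itemize}
\item We obtain overhead $O(\kappa+\log(nm))$ at the maximal corruption threshold. To our knowledge this was open even for non-rushing adversaries and unbounded reconstruction time.
\item We show that links on a public expander work without any slack once their holders are hidden. The decoder can be started by a matching computation.
\item We raise the lower bound on the overhead from $\kappa$ to $2\kappa-O(1)$.
\end{itemize}

\paragraph{Paper Organization.} Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:encoding} defines the shares. Section~\ref{sec:weak} recovers the secret from an approximation to the set of intact messages, and Section~\ref{sec:ident} finds such an approximation. Section~\ref{sec:top} proves Theorem~\ref{thm:main} and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Open problems are in Section~\ref{sec:open}.

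\section{Preliminaries}\label{sec:prelim}

We identify the parties with $\Z_n=\{0,\dots,n-1\}$ and fix the constants
\[
h=400,\qquad \eta=1/h,\qquad u=h^2,\qquad b=2h+1.
\]
Let $\ell_0=C(\kappa+\lceil\log n\rceil)$, where $C$ is a sufficiently large absolute integer constant. If $\ell_0\le n$, put $\ell=\ell_0$. Otherwise let $\ell$ be the least multiple of $n$ that is at least $\ell_0$. In both cases $\ell_0\le\ell\le2\ell_0$. The three lemmas of this section are routine, and their proofs are in the Appendix.

\subsection{Expander graphs}

\begin{theorem}[{see \cite[Chapter 21]{AB09}}]
There is a constant $D$ such that, for every $n$, one can construct in time $\poly(n)$ a $D$-regular undirected multigraph $\Gamma$ on $\Z_n$ whose random-walk matrix has norm at most $1/64$ on the vectors orthogonal to the all-ones vector.
\end{theorem}

A \emph{walk} will always be a random walk with $\ell$ vertices in $\Gamma$, started at a uniform vertex. It is described by $\log n+O(\ell)$ bits. A walk is \emph{skewed} on $T\subseteq\Z_n$ if the fraction of its $\ell$ steps that lie in $T$ differs from $|T|/n$ by more than $\eta$.

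\begin{theorem}[\cite{Gil98,Hea08}]\label{thm:walk}
For each fixed $T$, a walk is skewed on $T$ with probability at most $\beta:=2\exp(-\eta^2\ell/8)$.
\end{theorem}

\begin{lemma}[load]\label{lem:load}
For each fixed $j$, the probability that $n$ independent walks visit $j$ more than $4\ell$ times in total is at most $2^{-\ell}$.
\end{lemma}

\begin{definition}[link graph]
The \emph{link graph} is a bipartite multigraph between two copies of $\Z_n$, called \emph{centres} and \emph{positions}. For each of the $D$ neighbours $z$ of $v$ in $\Gamma$, counted with multiplicity, and each $0\le c<\ell$, it has an edge from centre $v$ to position $z+c\bmod n$. All its degrees equal $d:=D\ell$.
\end{definition}

\begin{lemma}[expanding and covering properties]\label{lem:link}
\leavevmode
\begin{enumerate}
\item[(a)] If $B$ is a set of at most $n/16$ centres, then at most $|B|/16$ positions receive $d/8$ or more edges from $B$.
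\item[(b)] If $Q$ is a uniformly random set of $t$ centres, then a fixed position receives more than $2d/3$ edges from $Q$ with probability at most $\exp(-\ell/54)$.
\end{enumerate}
\end{lemma}

\subsection{Hashing}

A random string $z\in\F_2^N$ is \emph{$\epsilon$-biased} if $|\E(-1)^{\langle a,z\rangle}|\le\epsilon$ for every $a\ne0$. By averaging over all $a$, such a string satisfies
\begin{equation}\label{eq:bias}
\Pr[z=0]\le2^{-N}+\epsilon.
\end{equation}
Our hash functions are binary matrices cut from a string of small bias.

\begin{theorem}[\cite{AGHP92}]\label{thm:aghp}
An $\epsilon$-biased string of length $N$ can be generated from a uniform seed of $2\log(N/\epsilon)+O(1)$ bits in time $\poly(N,\log(1/\epsilon))$.
\end{theorem}

\subsection{The outer code}

Let $e=\max\{\lceil m/u\rceil,\,2\lceil\log(un)\rceil+1\}$ and $\F=\F_{2^e}$. Fix $\gamma\in\F^*$ of order at least $un$. Fewer than $(un)^2$ elements have smaller order, so $\gamma$ can be found by trial. For a polynomial $g$ over $\F$ of degree less than $k:=u(t+1)$, the $j$-th \emph{block} of $g$ is
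\[
g[j]=\bigl(g(\gamma^{uj}),g(\gamma^{uj+1}),\dots,g(\gamma^{uj+u-1})\bigr),\qquad 0\le j<n.
\]
This is a folded Reed--Solomon code~\cite{GR08}. A block has $ue\le m+O(\log n)$ bits, and two distinct polynomials have at most $t$ blocks in common. Given received blocks $y_0',\dots,y_{n-1}'$, write $\Agr(g)=\{j:g[j]=y_j'\}$.

\begin{lemma}[list decoding]\label{lem:list}
The list $\mathcal L$ of all $g$ of degree less than $k$ with $|\Agr(g)|>t+1+2\eta n$ has at most $n^h$ members. It can be computed deterministically in time $\poly(n,m)$.
\end{lemma}

\section{Expander Encoding}\label{sec:encoding}

\subsection{The shares}

Put $R=b(d+4\ell)+\ell$. The dealer runs Algorithm~\ref{alg:share}. We call $w_j$ the \emph{payload} and $\rho_i$ the \emph{record}. A \emph{check} consists of a target $j\in\Z_n$, a binary matrix $M$ with $b$ rows and $ue+R$ columns, and a $b$-bit tag.

\begin{algorithm}[ht]
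\caption{Sharing a secret $s$.}\label{alg:share}
\begin{algorithmic}[1]
\State View $s$ as an element of $\F^u$. Choose $f$ of degree less than $k$ whose $u$ lowest coefficients are $s$ and whose other $ut$ coefficients are uniform.
\State For each $j$, choose a uniform pad $r_j\in\F_2^R$ and set $w_j=(f[j],r_j)\in\F_2^{ue+R}$.
\State Choose the \emph{setup}: a uniform permutation $\pi$ of $\Z_n$ and, independently for each party, a walk and a seed for a $2^{-R}$-biased string of length $(d+\ell)\,b\,(ue+R)$.
\State Give party $i$ one \emph{link check} for each of the $d$ edges at centre $\pi(i)$. Its target is the position at the other end. Give party $i$ also $\ell$ \emph{audit checks}, whose targets are the steps of its walk.
\State Cut the biased string of party $i$ into $d+\ell$ matrices, one for each of its checks. The tag of a check with target $j$ and matrix $M$ is $Mw_j$.
\State If the setup is not masking (defined below), replace every tag by zero.\label{line:mask}
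\State Let $\rho_i$ consist of $\pi(i)$ and the walk, the seed and the tags of party $i$.
\end{algorithmic}
\end{algorithm}

For a position $j$, stack the matrices of all checks with target $j$ and keep the $R$ columns that multiply the pad. The setup is \emph{masking} if, for every $j$, the resulting matrix has linearly independent rows.

\begin{lemma}[Privacy]\label{lem:privacy}
The shares satisfy Definition~\ref{def:rss}(a). The setup fails to be masking with probability at most $3n2^{-\ell}$.
\end{lemma}

\begin{proof}
Any $t+1$ blocks determine $f$ and hence $s$. Now fix a set $T$ of $t$ parties and condition on the setup, which is independent of $s$. We have $f=s(X)+X^ug(X)$, where $g$ is uniform of degree less than $ut$. The blocks of $T$ are the values of $f$ at $ut$ distinct nonzero points, so the payloads of $T$ are uniform. If the setup is not masking, all tags are zero and we are done. If it is masking, the tags with target in $T$ are functions of the payloads of $T$. For each $j\notin T$, the pad $r_j$ makes the vector of all tags with target $j$ uniform, independently of $f$ and of the other pads. So the shares of $T$ are independent of $s$.

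For the second claim, fix $j$. By Lemma~\ref{lem:load}, except with probability $2^{-\ell}$, at most $d+4\ell$ checks have target $j$. Condition on such targets. Take a nonempty set of rows of the stacked matrix. Their sum is a $2^{-R}$-biased string of length $R$, because the rows are disjoint pieces of independent $2^{-R}$-biased strings. By \eqref{eq:bias} the sum is zero with probability at most $2^{1-R}$. A union bound over at most $2^{b(d+4\ell)}$ sets of rows gives $2^{1-\ell}$. Now sum over $j$.
\end{proof}

\subsection{Typical executions}

From here on we analyse the dealer who omits Line~\ref{line:mask}. By Lemma~\ref{lem:privacy} this changes the failure probability by at most $3n2^{-\ell}$. We may assume that the adversary is deterministic. We may also assume that it ends Round~2 with exactly $t$ corruptions, since it can corrupt a party without changing its message. The reconstructor replaces malformed messages by fixed well-formed ones.

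We use the following notation.
\begin{itemize}
\item $G=\{j:w_j'=w_j\}$ is the set of \emph{intact} positions, and $A=\Z_n\setminus G$ is the set of \emph{altered} positions.
\item $U$ is the set of parties that are not corrupted in Round~1.
\item $H$ is the set of \emph{honest} parties, those that are never corrupted.
\end{itemize}
Thus $H\subseteq U\subseteq G$ and $|H|=t+1$. Put $p=|G\setminus H|$, so that
\[
|G|=t+1+p,\qquad |A|=t-p .
\]
Let $\mathcal L$ be the list of Lemma~\ref{lem:list} for the blocks $y'_j$ in the received payloads. The sets $G$, $A$, $U$ and the list $\mathcal L$ are all fixed at the end of Round~1.

A check with target $j$ and matrix $M$ \emph{passes} if $Mw_j'$ equals its tag, and \emph{fails} otherwise. A check issued by the dealer always passes when its target is in $G$.

\begin{definition}[typical execution]\label{def:typical}
An execution is \emph{typical} if the records that the dealer gave to $U$ have the following properties.
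\begin{enumerate}
\item[(T1)] Every position is the target of at least $d/3$ link checks of parties in $U$.
\item[(T2)] For each $j\in A$, at most $\eta d$ of the link checks of $U$ with target $j$ pass. For each $i\in U$, at most $\eta\ell$ audit checks of $i$ have a target in $A$ and pass.
\item[(T3)] No party in $U$ has a walk that is skewed on $G$, or on $G\cap\Agr(g)$ for some $g\in\mathcal L$.
\item[(T4)] For every $T\subseteq\Z_n$, at most $|T|$ parties in $U$ have walks that are skewed on $T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
The execution is typical with probability at least $1-2^{-\kappa-1}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: (T1).} Condition on all payloads, walks and seeds. Then $\rho_i$ is a function of $\pi(i)$, so in Round~1 the adversary only queries $\pi$ adaptively at up to $t$ distinct points. Add queries until there are exactly $t$. Each answer is uniform among the values not yet seen, so the answers form a uniformly random set $Q$ of $t$ centres. Every centre outside $Q$ lies in $\pi(U)$. By Lemma~\ref{lem:link}(b), (T1) fails with probability at most $n\exp(-\ell/54)$.

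For the other steps, condition instead on the payloads, on $\pi$, and on the records opened in Round~1. This fixes $U$, all $w_j'$ and $\mathcal L$. The walks and seeds of the parties in $U$ remain independent, with their original distributions.

\textbf{Step 2: (T2).} Condition also on the walks. Take any $q$ checks of parties in $U$ with targets in $A$. We claim that they all pass with probability at most $2^{-(b-1)q}$. Suppose that $q_i\ge1$ of them belong to party $i$. Such a check passes exactly when $M(w_j'-w_j)=0$, and $w_j'-w_j\ne0$. The $bq_i$ bits of these products are nonzero linear functions of disjoint pieces of the string of party $i$. They therefore form a $2^{-R}$-biased string. As $R\ge bq_i$, by \eqref{eq:bias} they all vanish with probability at most $2^{1-bq_i}\le2^{-(b-1)q_i}$. Multiplying over the parties proves the claim.

Now take a fixed collection of at most $N$ such checks. More than $\eta N$ of them pass with probability at most $2^N2^{-(b-1)\eta N}=2^{-N}$. Apply this with $N=d$ to each $j\in A$, and with $N=\ell$ to each $i\in U$. Hence (T2) fails with probability at most $2n2^{-\ell}$.

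\textbf{Step 3: (T3) and (T4).} By Theorem~\ref{thm:walk} and Lemma~\ref{lem:list}, (T3) fails with probability at most $n(n^h+1)\beta$. No walk is skewed on the empty set. So if (T4) fails, then for some $q\ge1$ there are a set $T$ of size $q$ and $q+1$ parties in $U$ whose walks are skewed on $T$. The walks are independent, so this has probability at most
\[
\sum_{q\ge1}n^{q}\,n^{q+1}\beta^{q+1}\le\sum_{q\ge1}(n^2\beta)^{q+1}\le n^2\beta,
\]
where we used $n^2\beta\le1/2$.

Each of the four bounds has the form $n^{O(1)}2^{-\Omega(\ell)}$ with absolute constants. Their sum is at most $2^{-\kappa-1}$ when $C$ is large enough.
\end{proof}

The analysis of the reconstructor is now deterministic. It holds for every typical execution, whatever the adversary does in Round~2.

\section{Weak Reconstruction System}\label{sec:weak}

The weak system receives an extra input, a set $S$ that approximates $G$. It improves $S$ by letting the members of $S$ vote along their links. We say that a party \emph{claims} the centre named in its received record.

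\begin{algorithm}[ht]
\caption{Weak reconstruction from a set $S$.}\label{alg:weak}
\begin{algorithmic}[1]
\For{$\lceil\log n\rceil$ iterations}
\State For each centre claimed by a member of $S$, select the least such member.
\State Each received link check of a selected party gives its target $+1$ if it passes, $-1$ if it fails.
\State $S\gets$ the set of positions whose total is positive.
\EndFor
\State Decode the $u|S|$ field elements in the blocks $(y_j')_{j\in S}$ as a Reed--Solomon code of dimension $k$, up to $(u|S|-k)/2$ errors. Return the polynomial found.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Weak Reconstruction]\label{thm:weak}
Suppose that the execution is typical, $p\le3\eta n$ and $|S\triangle G|\le n/32$. Then Algorithm~\ref{alg:weak} returns $f$.
\end{theorem}

The main step is that each iteration shrinks the error.

\begin{lemma}[Contraction]\label{lem:contract}
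Under the hypotheses of Theorem~\ref{thm:weak}, one iteration turns $S$ into a set $S'$ with
\[
|S'\triangle G|\le\bigl(|S\triangle G|+2p\bigr)/16 .
\]
\end{lemma}

\begin{proof}
Consider first the \emph{ideal vote}, in which the centres in $\pi(U)$ vote with the checks issued by the dealer and all other centres abstain. By (T1), each $j\in G$ has ideal total at least $d/3$. By (T1) and (T2), each $j\in A$ has ideal total at most $-d/3+2\eta d\le-d/4$.

Let $B$ consist of the centres claimed by members of $S\setminus H$, together with the centres $\pi(i)$ for $i\in U\setminus(H\cap S)$. We have $|S\setminus H|\le|S\cap A|+p$ and $|U\setminus(H\cap S)|\le p+|G\setminus S|$. Therefore
\[
|B|\le|S\triangle G|+2p\le n/32+6\eta n\le n/16 .
\]
Take a centre $v\notin B$. Only honest members of $S$ can claim $v$, and honest parties claim their true centres. If $v\notin\pi(U)$, then no member of $S$ claims $v$. If $v=\pi(i)$ with $i\in U$, then $i\in H\cap S$. In that case $i$ is the only claimant in $S$, and its record is unchanged. In both cases $v$ behaves as in the ideal vote.

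Each edge leaving $B$ changes the total of its position by at most $2$. A position in $S'\triangle G$ has had its total changed by at least $d/4$, so it receives at least $d/8$ edges from $B$. By Lemma~\ref{lem:link}(a) there are at most $|B|/16$ such positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The bound of Lemma~\ref{lem:contract} is at most $n/256$, so the lemma applies in every iteration. The final set satisfies
\[
|S\triangle G|\le n\cdot16^{-\lceil\log n\rceil}+2p/15<1+p .
\]
Since $|S\triangle G|$ is an integer, $|S\cap A|+|G\setminus S|\le p$. It follows that
\[
|S|-(t+1)=p-|G\setminus S|+|S\cap A|\ge2|S\cap A| .
\]
The number of wrong field elements is thus at most $u|S\cap A|\le(u|S|-k)/2$, and the decoder returns $f$.
\end{proof}

\section{Identification of Intact Shares}\label{sec:ident}

It remains to supply the set $S$, and here we use the audits. The \emph{conflict graph} has vertex set $\Z_n$. Distinct $i$ and $j$ are adjacent if a received audit check of one of them has the other as its target and fails. Let $N(X)$ denote the set of neighbours of the vertices in $X$. Since $H\subseteq G$ and honest records are unchanged, $H$ is an independent set.

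\begin{algorithm}[ht]
\caption{Identification.}\label{alg:ident}
\begin{algorithmic}[1]
\State $I\gets\emptyset$, \ $V\gets\Z_n$.
\While{there is an independent set $J\subseteq V$ with $|J|>|N(J)\cap V|$}
\State $I\gets I\cup J$, \ $V\gets V\setminus(J\cup N(J))$.
\EndWhile
\State \Return $I$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Identification]\label{lem:ident}
Algorithm~\ref{alg:ident} runs in polynomial time. In a typical execution its output satisfies $|I\triangle G|\le2p+6\eta n$.
\end{lemma}

\begin{proof}
\textbf{Step 1: finding $J$.} In this step all neighbourhoods are taken inside $V$. Form the bipartite graph on two copies of $V$ whose edges are the conflicts. A maximum matching computation either finds $Y\subseteq V$ with $|N(Y)|<|Y|$ or shows that no such $Y$ exists. In the latter case the loop ends. In the former case put $J=Y\setminus N(Y)$. No vertex of $J$ has a neighbour in $Y$, so $J$ is independent and $N(J)\subseteq N(Y)\setminus Y$. Therefore
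\[
|N(J)|\le|N(Y)|-|Y\cap N(Y)|<|Y|-|Y\cap N(Y)|=|J| .
\]
Each iteration removes a vertex, so there are at most $n$ iterations.

\textbf{Step 2: counting honest parties.} At termination, $I$ is independent and the sets $I$, $N(I)$ and $V$ partition $\Z_n$. Summing the loop condition over the iterations gives $|I|\ge|N(I)|$, that is,
\begin{equation}\label{eq:crown}
|I\cap H|+|I\setminus H|\ \ge\ |N(I)\cap H|+|N(I)\setminus H| .
\end{equation}
We also have $|V\cap H|\le|V\setminus H|$, since otherwise the loop could continue with $J=V\cap H$. The honest parties are a strict majority of $\Z_n$, so they are a strict majority of $\Z_n\setminus V$:
\begin{equation}\label{eq:majority}
|I\cap H|+|N(I)\cap H|\ >\ |I\setminus H|+|N(I)\setminus H| .
\end{equation}
Adding \eqref{eq:crown} and \eqref{eq:majority} gives $|I\cap H|>|N(I)\setminus H|$. Put $T=N(I)\cap A$. As $A$ is disjoint from $H$, we obtain
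\begin{equation}\label{eq:surplus}
|I\cap H|\ge|T|+1 .
\end{equation}

\textbf{Step 3: $T$ is almost all of $A$.} By \eqref{eq:surplus} and (T4), some $i\in I\cap H$ has a walk that is not skewed on $T$. By (T3) this walk is not skewed on $G$, and hence not on $A$. With (T2), at least $(|A|/n-2\eta)\ell$ audit checks of $i$ have a target in $A$ and fail. All these targets are neighbours of $i$, so they lie in $T$. Hence $|T|/n+\eta\ge|A|/n-2\eta$, that is,
\[
|T|\ge|A|-3\eta n=t-p-3\eta n .
\]
Since $I$ is disjoint from $T$, we get $|I\cap A|\le3\eta n$. By \eqref{eq:surplus},
\[
|G\setminus I|\le(t+1+p)-(|T|+1)\le2p+3\eta n .
\]
Adding these two bounds proves the lemma.
\end{proof}

\section{Toplevel System}\label{sec:top}

The last two sections handle small $p$. Large $p$ is handled by list decoding. We say that a party \emph{endorses} $g\in\mathcal L$ if more than $(1/2+2\eta)\ell$ of its received audit checks pass and have a target in $\Agr(g)$.

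\begin{algorithm}[ht]
\caption{Toplevel reconstruction.}\label{alg:top}
\begin{algorithmic}[1]
\State Compute $\mathcal L$ from the received payloads.
\If{some $g\in\mathcal L$ is endorsed by at least $t+1$ parties}
\State \Return the secret in the $u$ lowest coefficients of $g$.
\EndIf
\State Run Algorithm~\ref{alg:ident} to obtain $I$, and then Algorithm~\ref{alg:weak} with $S=I$ to obtain $g$.
\State \Return the secret in the $u$ lowest coefficients of $g$ (or zero if decoding failed).
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Endorsements]\label{lem:endorse}
In a typical execution, no honest party endorses any $g\in\mathcal L$ other than $f$. If $p>3\eta n$, then $f\in\mathcal L$ and every honest party endorses $f$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal L$ with $g\ne f$. The polynomials $f$ and $g$ have the same blocks on $G\cap\Agr(g)$, so this set has at most $t<n/2$ elements. By (T3), fewer than $(1/2+\eta)\ell$ audit checks of an honest party have a target in it. By (T2), at most $\eta\ell$ of its audit checks pass with a target in $A$. So the party does not endorse $g$.

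Now let $p>3\eta n$. Then $\Agr(f)\supseteq G$ and $|G|>t+1+3\eta n$, so $f\in\mathcal L$. Moreover $|G|/n>1/2+3\eta$. By (T3), each honest party has more than $(1/2+2\eta)\ell$ audit checks with a target in $G$, and all of these pass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take Algorithm~\ref{alg:share} as $\Share$ and Algorithm~\ref{alg:top} as $\Rec$. Definition~\ref{def:rss}(a) holds by Lemma~\ref{lem:privacy}.

\emph{Robustness.} Consider a typical execution. By Lemma~\ref{lem:endorse}, a polynomial other than $f$ has at most $t$ endorsements, so an answer given in Line~3 is correct. If Line~3 gives no answer, the same lemma shows that $p\le3\eta n$. Lemma~\ref{lem:ident} then gives $|I\triangle G|\le12\eta n\le n/32$, and Algorithm~\ref{alg:weak} returns $f$ by Theorem~\ref{thm:weak}. By Lemmas~\ref{lem:privacy} and~\ref{lem:typical}, the failure probability is at most $3n2^{-\ell}+2^{-\kappa-1}\le2^{-\kappa}$.

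\emph{Share size.} We have $d,R=O(\ell)$ and $\log n\le\ell=O(\kappa+\log n)$. A payload has $ue+R=m+O(\ell)$ bits. The centre, the walk and the $b(d+\ell)$ tag bits take $O(\ell)$ bits together. By Theorem~\ref{thm:aghp}, the seed takes
\[
2R+2\log\bigl((d+\ell)\,b\,(ue+R)\bigr)+O(1)=2\log m+O(\ell)
\]
bits. The total is $m+2\log m+O(\kappa+\log n)$.

\emph{Runtime.} Sharing uses polynomial evaluation, the generator of Theorem~\ref{thm:aghp} and $n$ rank computations. Reconstruction uses Lemma~\ref{lem:list}, at most $n+1$ matching computations, $\lceil\log n\rceil$ votes and one Reed--Solomon decoding. All of these take time $\poly(n,m,\kappa)$.
\end{proof}

\begin{remark}
(a) We let the dealer sample uniformly from finite sets. With fair coins only, the permutation and the walks can be sampled to within any exponentially small statistical distance. This does not affect privacy, and increasing $\kappa$ by one absorbs the effect on robustness.

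(b) Sending share $i$ along wire $i$ gives a one-round, one-way protocol for secure message transmission over $2t+1$ wires, of which $t$ are read and controlled by the adversary. It is perfectly private, fails with probability at most $2^{-\kappa}$, and sends $m+O(\kappa+\log(nm))$ bits per wire.
\end{remark}

\section{Lower Bound}\label{sec:lower}

We use two attacks. In one the adversary guesses an honest share, and in the other it submits fresh shares and hopes that they fit. They correspond to substitution and impersonation in the theory of authentication~\cite{Sim84}. A term $2\kappa$ is known to arise in the related problem of \emph{detecting} cheaters~\cite{OKS06,CDFPW08}. A robust reconstructor is not required to detect anything, so we have to show that it cannot resolve both attacks by a clever rule for breaking ties.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Share a uniform secret $S$. Let $Y$ be the share that takes at most $2^L$ values. Split the other shares into two groups $X$ and $Z$ of $t$ shares each. Write $P$ for probabilities under this distribution. Each of $X$, $Y$ and $Z$ is independent of $S$, and $(X,Y)$ determines $S$. So for $(x,y,s)$ in the support,
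\begin{equation}\label{eq:ratio}
P(y\mid x,s)=2^mP(y)\,\frac{P(x\mid y)}{P(x)} .
\end{equation}
Put $\theta=2^{(m-L-1)/2}$. Call $y$ \emph{common} if $P(y)\ge2^{-L-1}$. Then $Y$ is common with probability at least $1/2$. Say that $X$ \emph{can guess} in an outcome if $P(Y\mid X,S)\ge\theta$. If $Y$ is common and $X$ cannot guess, then \eqref{eq:ratio} gives $P(X)\ge\theta P(X\mid Y)$. The same definition and conclusion apply to $Z$. The \emph{type} of an outcome records which of $X$ and $Z$ can guess, so there are four types.

Now draw $Y$, and then draw $(X,Z,S)$ and $(X',Z',S')$ independently conditioned on $Y$. Let $\widehat S=\Rec(X',Y,Z)$. Let $\mathcal E$ be the event that $Y$ is common, the two outcomes have the same type, and $S\ne S'$. Given $Y$, the types agree with probability at least $1/4$, and $S=S'$ with probability $2^{-m}\le1/8$. Hence $\Pr[\mathcal E]\ge1/16$.

On $\mathcal E$, the value $\widehat S$ differs from $S$ or from $S'$. The two cases are symmetric under exchanging the two groups and the two outcomes. We may thus assume $\Pr[\mathcal E,\ \widehat S\ne S]\ge1/32$. On $\mathcal E$, either $X$ can guess or $X'$ cannot. So one of the following cases holds.

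\textbf{Case 1}: $\Pr[\widehat S\ne S,\ P(Y\mid X,S)\ge\theta]\ge1/64$. The adversary corrupts the first group. It samples $\widetilde Y$ from $P(\cdot\mid X,S)$, and submits shares drawn from the distribution of $X$ given $Y=\widetilde Y$. The probability that the sharing is $(x,y,z,s)$, that $\widetilde Y=y$, and that $x'$ is submitted equals
\[
P(x,y,z,s)\,P(x'\mid y)\cdot P(y\mid x,s).
\]
The first two factors are the probability of $(x,y,z,s,x')$ in the experiment above. So the attack succeeds with probability at least $\theta/64$.

\textbf{Case 2}: $\Pr[\widehat S\ne S,\ P(X')\ge\theta P(X'\mid Y)]\ge1/64$. The adversary corrupts the first group and submits an independent sample of $X$. The probability that the sharing is $(x,y,z,s)$ and that $x'$ is submitted equals $P(x,y,z,s)P(x')$. On the event in question this is at least $\theta P(x,y,z,s)P(x'\mid y)$. Again the attack succeeds with probability at least $\theta/64$.

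In both cases $\theta/64\le2^{-\kappa}$, which is the inequality $L\ge m+2\kappa-13$.
\end{proof}

\section{Discussions and Open Problems}\label{sec:open}

\paragraph{The leading constant.} Our constants are large and we have not tried to reduce them. Suppose that $\kappa$ is much larger than $n+\log m$. Then sharing a codeword of an algebraic manipulation detection code gives overhead $(2+o(1))\kappa$ against non-rushing adversaries, with exponential reconstruction time~\cite{CDFPW08}. So the factor $2$ in Theorem~\ref{thm:lower} cannot be raised in that model. Is $(2+o(1))\kappa$ attainable when $n$ is large, or against rushing?

\paragraph{Small $\kappa$.} The term $\log n$ pays for naming a centre and a starting vertex, and for union bounds over the parties. The term $\log m$ pays for hashing a long payload. We do not know whether the overhead must include either term when $\kappa$ is constant and $m\ge\log n$.

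\paragraph{Running time.} The exponent of our running time is dominated by the enumeration in Lemma~\ref{lem:list}. It would be interesting to reconstruct in time nearly linear in the total length of the shares.

\appendix
\section*{APPENDIX}

\section{Proof of Lemma~\ref{lem:load}}

\begin{proof}
Let $W$ be the random-walk matrix of $\Gamma$, so that $W^q(j,j)\le1/n+64^{-q}$. For one walk $v_1,\dots,v_\ell$, let $N_c$ count the visits to $j$ in the first $c$ steps. Put
\[
a_c=\E\,2^{N_c},\qquad x_c=\E\bigl[2^{N_{c-1}}\mathbf 1\{v_c=j\}\bigr].
\]
We have $2^{N_c}=1+\sum_{i\le c}2^{N_{i-1}}\mathbf 1\{v_i=j\}$, so $a_c=1+\sum_{i\le c}x_i$. The same identity and the Markov property give
\[
x_c=\frac1n+\sum_{i<c}x_i\,W^{c-i}(j,j)\le\frac{a_{c-1}}n+\sum_{i<c}64^{-(c-i)}x_i .
\]
The sequence $a_c$ is nondecreasing, so induction gives $x_c\le2a_{c-1}/n$. Hence $a_\ell\le(1+2/n)^\ell$. The total number $N$ of visits by $n$ independent walks therefore satisfies $\E\,2^N\le\exp(2\ell)$. By Markov's inequality, $\Pr[N>4\ell]\le(\exp(2)/16)^\ell\le2^{-\ell}$.
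\end{proof}

\section{Proof of Lemma~\ref{lem:link}}

\begin{proof}
(a) Let $\phi_j$ be the number of edges from $B$ to position $j$, divided by $d$. The vector $\phi$ is obtained from $W\mathbf 1_B$ by averaging $\ell$ cyclic shifts. This averaging fixes constant vectors and does not increase Euclidean norms. Hence $\sum_j(\phi_j-|B|/n)^2\le|B|/64^2$. Each $j$ with $\phi_j\ge1/8$ contributes at least $1/16^2$ to this sum. There are thus at most $|B|/16$ such positions.

(b) If $n$ divides $\ell$, every centre sends exactly $d/n$ edges to the given position, and $Q$ sends fewer than $d/2$. Otherwise $\ell<n$, and every centre sends at most $D$ edges to it. Divide these multiplicities by $D$ to get $n$ numbers in $[0,1]$ with sum $\ell$. Their sum over $Q$ has mean less than $\ell/2$. Chernoff bounds remain valid for sampling without replacement~\cite[Theorem 4]{Hoe63}. So the sum exceeds $\frac43\cdot\frac\ell2$ with probability at most $\exp(-\frac13\cdot\frac19\cdot\frac\ell2)=\exp(-\ell/54)$.
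\end{proof}

\section{Proof of Lemma~\ref{lem:list}}

We follow the linear-algebraic decoder of Guruswami and Wang~\cite{GW13}. We include the argument because our field may be exponentially large and $\gamma$ need not be primitive.

\begin{proof}
Write the received blocks as $z_0,\dots,z_{un-1}\in\F$. Call $c$ a \emph{window} if $c,\dots,c+h-1$ lie in one block. Each block has $u':=u-h+1$ windows. Put $\Delta=\lfloor nu'/h\rfloor$. Find polynomials $Q_0,\dots,Q_h$, not all zero, with $\deg Q_0<\Delta+k$ and $\deg Q_i\le\Delta$ for $i\ge1$, such that
\[
Q_0(\gamma^c)+\sum_{i=1}^hQ_i(\gamma^c)\,z_{c+i-1}=0\qquad\text{for every window }c .
\]
They exist because there are more than $h(\Delta+1)>nu'$ unknowns and only $nu'$ homogeneous equations.

For $g\in\mathcal L$, the polynomial
\begin{equation}\label{eq:functional}
Q_0(X)+\sum_{i=1}^hQ_i(X)\,g(\gamma^{i-1}X)
\end{equation}
has degree less than $\Delta+k$ and at least $u'|\Agr(g)|$ roots. Since $u/u'\le1+\eta$, we have
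\[
(\Delta+k)/u'\le\eta n+(1+\eta)(t+1)\le t+1+2\eta n<|\Agr(g)|.
\]
So \eqref{eq:functional} is the zero polynomial.

The polynomials $g$ of degree less than $k$ for which \eqref{eq:functional} vanishes form an affine space $\mathcal V$, which we compute by linear algebra. If $\mathcal V$ is empty, so is $\mathcal L$. Otherwise $Q_1,\dots,Q_h$ are not all zero. Let $X^a$ be the largest power of $X$ dividing all of them, and let $q_i$ be the coefficient of $X^a$ in $Q_i$. Suppose that the difference of two members of $\mathcal V$ has lowest term of degree $r$. Comparing coefficients of $X^{a+r}$ gives $\sum_iq_i(\gamma^r)^{i-1}=0$. The elements $\gamma^r$ with $r<k$ are distinct, so fewer than $h$ values of $r$ occur. Hence $\dim\mathcal V<h$.

Finally, fix $g\in\mathcal L$. Any other member of $\mathcal V$ differs from $g$ on some block in $\Agr(g)$, because $|\Agr(g)|>t$. So, starting from $\mathcal V$, we can keep lowering the dimension by requiring agreement with one more received block in $\Agr(g)$, until only $g$ remains. Thus $g$ is the unique member of $\mathcal V$ that agrees with the received word on some set of fewer than $h$ blocks. There are at most $n^h$ such sets, and we try them all.
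\end{proof}

\end{document}
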